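\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\tbo}{\widetilde{\mathcal{O}}}
\newcommand{\gexp}{\mathtt{exp}}
\newcommand{\zero}{\texttt{0}}
\newcommand{\one}{\texttt{1}}
\newcommand{\sep}{\texttt{\#}}
\newcommand{\len}{\mathtt{len}}
\newcommand{\lft}{\mathtt{left}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{The Limits of Access and Search Below $\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L-systems and iterated straight-line programs (ISLPs) can represent a text of length $n$ in much less space than its substring complexity $\delta$. It has been open whether the size $\ell$ of the smallest L-system suffices for fast direct access, and whether the size $g_{it}$ of the smallest ISLP suffices for an index. We answer both questions.

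First, $\ell$ is not accessible, under either of two long-standing conjectures on static data structures. Access in polylogarithmic time needs $\ell^{2-o(1)}$ space under the set disjointness conjecture, and more than quasi-polynomial space under a weak form of the curse of dimensionality. We also give an unconditional structure with $\tbo(\ell^2)$ space and $\tbo(\sqrt{\ell})$ access time. Its time is polylogarithmic when the morphism has few cycle lengths, and its space is then essentially optimal under the first conjecture. Second, L-systems have no index with polynomial size and query time unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. They can have size $\bo(\log^2 n)$ on texts with $\delta=\Omega(n/\log n)$.

In contrast, every text has an index of $\bo(g_{it})$ words that finds each occurrence of a pattern of length $m$ in time polynomial in $m$ and $\log n$. Finally, under the second conjecture, prescribed Karp-Rabin fingerprints cannot be computed in polylogarithmic time on ISLPs, even of degree~1.
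\end{abstract}

\section{Introduction}

Repetitive text collections are stored in compressed form and, ideally, queried without being decompressed. A measure of repetitiveness is therefore judged by what can be done within the space it prescribes \cite{Nav21}. It is \emph{reachable} if every text can be encoded in that space, and \emph{accessible} if the encoding can also return any symbol in polylogarithmic time. We call it \emph{searchable} if the encoding can list the occurrences of a pattern.

The usual reference point is the substring complexity $\delta$. It lower-bounds the size of grammars, Lempel-Ziv parses and macro schemes, and both access and search are possible within a logarithmic factor of it \cite{KNP23,CEKNP21}. Access to representations of this kind is well studied; see \cite{BLRSRW15,GJL21} and, for recent results, \cite{DK26,BG26}.

Much less is known below $\delta$. Navarro and Urbina \cite{NU21,NU23} introduced the size $\ell$ of the smallest L-system, which describes a text by iterating a morphism. They showed that $\ell$ can be $\bo(\delta/\sqrt n)$, and asked whether $\ell$ is accessible \cite{NU23}. Shallit and Swart \cite{SS99} had shown how to compute one symbol in time polynomial in $\ell$ and $\log n$, which is too slow for that purpose.

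The question motivated iterated straight-line programs \cite{NU24}. Navarro, Olivares and Urbina \cite{NOU24} developed them within a general theory of balanced grammars. The size $g_{it}$ of the smallest ISLP can also be $\bo(\delta/\sqrt n)$, and it is accessible. That paper leaves open whether $\bo(g_{it})$ space supports pattern matching and Karp-Rabin fingerprints.

We obtain the following results.
\begin{enumerate}
\item We show that $\ell$ is not searchable unless $\mathsf{NP}\subseteq\mathsf{P/poly}$, even with polynomial space and unbounded construction time (Theorem~\ref{thm:search}). We also exhibit texts with $\ell=\bo(\log^2n)$ and $\delta=\Omega(n/\log n)$ (Theorem~\ref{thm:gap}). This answers negatively the question in \cite{NU23} of whether the size $\nu=\bo(\ell)$ of the smallest NU-system is always $\Omega(\delta/\sqrt n)$.

\item We show that $\ell$ is not accessible if either of two conjectures holds (Theorem~\ref{thm:lower}). The first rules out space $\ell^{2-\epsilon}$, and the second rules out even quasi-polynomial space. Under the second, no generalization of grammars can be accessible and also simulate L-systems with polynomial overhead.

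\item We access any L-system in time $\tbo(\sqrt\ell)$ within $\tbo(\ell^2)$ space (Theorem~\ref{thm:access}). The time is polylogarithmic if the morphism has few distinct cycle lengths. For that class the space matches the first lower bound.

\item We show that $g_{it}$ is searchable (Theorem~\ref{thm:index}). To our knowledge this is the first index for a general representation that can have size $o(\delta)$. Its query time is polynomial in the pattern length, with a large exponent. We also show that, under the second conjecture, the fingerprinting result of \cite{NOU24} for run-length grammars cannot be extended to ISLPs (Theorem~\ref{thm:kr}).
\end{enumerate}

The lower bounds on access are conditional. Unconditional ones would have to be superpolylogarithmic, which is beyond current techniques for static data structures \cite{DGW19}. Several hypotheses on running times, including 3SUM, APSP and Hyperclique, were refuted in 2026 \cite{AW26,Fis26}. We use none of them.

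\section{Preliminaries}

\subsection{Strings and Measures}

A text $T[1\dd n]$ is a string over an integer alphabet of size $n^{\bo(1)}$. If $T_k$ is its number of distinct substrings of length $k$, then $\delta=\max_k T_k/k$. We use a RAM with words of $\Theta(\log n)$ bits and measure space in words. Logarithms are in base 2, and $\tbo$ hides factors $\log^{\bo(1)}n$.

A measure is \emph{accessible} if every text has a representation, of size linear in the measure, that returns any $T[i]$ in time $\tbo(1)$. It is \emph{searchable} if a representation of that size lists the $\occ$ occurrences of any pattern $P[1\dd m]$ in time $(1+\occ)(m\log n)^{\bo(1)}$. Neither definition restricts the construction time.

We write $q_1<q_2<\cdots$ for the primes and $Q_s=q_1\cdots q_s$. For $s\ge2$ we have $q_s=\bo(s\log s)$ and $\log Q_s=\Theta(s\log s)$.

\subsection{Straight-Line Programs}

A straight-line program (SLP) is an acyclic grammar with one rule per variable, of the form $A\to a$ or $A\to BC$. The string derived from $A$ is $\gexp(A)$. An SLP of size $g$ can be stored in $\bo(g)$ words with access time logarithmic in the text length \cite{BLRSRW15}.

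An ISLP \cite{NU24,NOU24} may also have rules
\begin{equation}\label{eq:islp}
A\to\prod_{i=k_1}^{k_2}B_1^{i^{c_1}}\cdots B_t^{i^{c_t}},
\end{equation}
of size $2t+2$. Here $k_1,k_2\ge1$, and $i$ decreases if $k_1>k_2$. The \emph{degree} of the ISLP is its largest $c_j$. We call the factor $\gexp(B_j)^{i^{c_j}}$ of iteration $i$ the \emph{run} $(i,j)$. A binary rule is the case $k_1=k_2=1$, $t=2$. We use the following result.

\begin{lemma}[{\cite[Sec.~5]{NOU24}}]\label{lem:nou}
An ISLP of size $g$ can be converted into an equivalent one of size $\bo(g)$ and height $\bo(\log n)$, stored in $\bo(g)$ words. Any substring of length $\lambda$ can then be extracted in time $\lambda\cdot\tbo(1)$. The offset of any run $(i,j)$ inside $\gexp(A)$ can be computed in time $\tbo(1)$.
\end{lemma}

\subsection{L-systems}

An L-system is a tuple $(V,\varphi,\tau,S,d,n)$. The morphism $\varphi$ maps each variable of $V$ to a nonempty string over $V$, the coding $\tau$ maps variables to symbols, and $S\in V$. We require $|\varphi^d(S)|\ge n$. The generated text is $T=\tau(\varphi^d(S))[1\dd n]$.

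The size of the system is $\sum_a|\varphi(a)|$, which agrees with \cite{NU23} up to a constant factor. As in that paper, $d$ and the size are $n^{\bo(1)}$. We use $\ell$ both for the size of a given system and for the minimum size over all systems generating $T$. A space bound in terms of the minimum applies to every given system, so our lower bounds hold for the measure.

The \emph{graph} of $\varphi$ has one edge $a\to b$ for each occurrence of $b$ in $\varphi(a)$. Thus $|\varphi^k(a)|$ is the number of walks of length $k$ starting at $a$. Every vertex has an outgoing edge, so this number is nondecreasing in $k$.

All our constructions have a rule $S\to Sw$, which gives
\begin{equation}\label{eq:prolong}
\varphi^d(S)=S\,w\,\varphi(w)\cdots\varphi^{d-1}(w).
\end{equation}
In them, $\zero$, $\one$ and $\sep$ are variables fixed by both $\varphi$ and $\tau$.

\subsection{Hardness Assumptions}

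In the \emph{set disjointness} problem we preprocess sets of total size $N$. A query names two of the sets and asks whether they intersect.

\begin{conjecture}[cf.~\cite{PR14,GKLP17}]\label{con:sd}
Set disjointness with query time $\log^{\bo(1)}N$ requires $N^{2-o(1)}$ space.
\end{conjecture}

In the \emph{orthogonality} problem we preprocess $N$ vectors of $\{0,1\}^s$. A query $x\in\{0,1\}^s$ asks whether some stored vector has no 1 in common with $x$. This is a form of partial match; see \cite{GGKS26} for the known structures. The \emph{curse of dimensionality} is the conjecture that fast queries need space exponential in $s$ \cite{BOR99,Pat11}. We need only a weak version.

\begin{conjecture}\label{con:cod}
No structure for orthogonality has size $2^{(\log Ns)^{\bo(1)}}$ and query time $(s\log N)^{\bo(1)}$.
\end{conjecture}

\section{L-systems Are Not Searchable}

Cycles of distinct prime lengths pass through all combinations of their states. This classical device underlies hardness results for unary automata \cite{SM73} and linear recurrences \cite{BP02}. We use it to make an L-system print an exponentially long table.

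\begin{lemma}\label{lem:table}
Let $f_1,\dots,f_J:\mathbb N\to\{\zero,\one\}$ have periods $p_1,\dots,p_J\le d$. Then the text
\[
\sep\prod_{k=0}^{d-1}\sep\,f_1(k)\cdots f_J(k)
\]
is generated by an L-system of size $\bo(\sum_jp_j)$.
\end{lemma}
\begin{proof}
For $0\le r<p_j$, create the rule $c_{j,r}\to c_{j,(r+1)\bmod p_j}$ and set $\tau(c_{j,r})=f_j(r)$. Add $S\to S\,\sep\,c_{1,0}\cdots c_{J,0}$ with $\tau(S)=\sep$. The claim follows from Eq.~\eqref{eq:prolong}.
\end{proof}

We call the factor indexed by $k$ the $k$-th \emph{block}. On a constant alphabet $\delta$ is always $\bo(n/\log n)$, so the following texts have asymptotically maximum $\delta$.

\begin{theorem}\label{thm:gap}
There is a family of texts over $\{\zero,\one,\sep\}$ with $\ell=\bo(\log^2n)$, $\delta=\Omega(n/\log n)$ and $g_{it}=\Omega(n/\log^2n)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:table} with $d=Q_s$. As functions take the $\lceil\log q_i\rceil$ bits of $k\bmod q_i$, for each $i\le s$. Then $J=\Theta(s\log s)=\Theta(\log n)$, and the size is $\bo(Jq_s)=\bo(\log^2n)$.

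By the Chinese remainder theorem the blocks are distinct. Let $m=2J+2$. In a window of length $m$ starting after position 1, the first $\sep$ is followed by $J$ bits. These bits identify the block, and hence the position of the window. Thus $T_m\ge n-m$, which gives the bound on $\delta$. The bound on $g_{it}$ follows from $T_m=\bo(g_{it}m^2)$, proved in Lemma~\ref{lem:classes}.
\end{proof}

To rule out indexes we need a text that does not depend on the instance to be solved. The whole instance goes into the pattern.

\begin{theorem}\label{thm:search}
It is $\mathsf{NP}$-complete to decide whether an explicit pattern occurs in the text generated by an L-system. Moreover, unless $\mathsf{NP}\subseteq\mathsf{P/poly}$, no index of size $(\ell\log n)^{\bo(1)}$ decides this in time $(\ell m\log n)^{\bo(1)}$.
\end{theorem}
\begin{proof}
For membership in $\mathsf{NP}$, guess a position and compute the $m$ symbols there \cite{SS99}.

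For hardness, let $C_1,\dots,C_M$, with $M=\bo(N^3)$, be all the clauses with at most three literals over $x_1,\dots,x_N$. Add variables $y_1,\dots,y_M$, and assign the first $N+M$ primes to the $N+M$ variables. An integer $k$ makes a variable true if its prime divides $k$. Every assignment arises from some $k<d=Q_{N+M}$. Apply Lemma~\ref{lem:table} to
\[
f_{2j-1}=y_j,\qquad f_{2j}=y_j\wedge\neg C_j(x)\qquad(1\le j\le M).
\]
Each function has a period that is a product of at most four of the primes. The L-system therefore has size $N^{\bo(1)}$ and is built in polynomial time. Also $\log n=N^{\bo(1)}$.

Given a 3-CNF formula $\Phi$, let $b_j=\one$ if $C_j$ is in $\Phi$ and $b_j=\zero$ otherwise. Put $P=\sep\,b_1\zero\,b_2\zero\cdots b_M\zero$. Any occurrence of $P$ is a whole block. Block $k$ equals $P$ exactly when $k$ sets $y=b$ and satisfies every clause of $\Phi$. Hence $P$ occurs if and only if $\Phi$ is satisfiable.

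The text depends only on $N$. An index as in the statement would be a polynomial-size advice string that solves 3-SAT in polynomial time.
\end{proof}

\section{L-systems Are Not Accessible}

We prove the following result.

\begin{theorem}\label{thm:lower}
Consider representations of L-systems that support access in time $\tbo(1)$.
\begin{enumerate}
\item[(i)] Under Conjecture~\ref{con:sd}, they cannot have size $\tbo(\ell^{2-\epsilon})$ for any constant $\epsilon>0$. This holds even if $n=\ell^{\bo(1)}$ and all simple cycles in the graph of $\varphi$ are loops.
\item[(ii)] Under Conjecture~\ref{con:cod}, they cannot have size $2^{(\log(\ell\log n))^{\bo(1)}}$.
\end{enumerate}
Both statements hold for binary texts.
\end{theorem}

Since $\nu=\bo(\ell)$ \cite{NU21}, the bounds carry over to NU-systems.

\begin{corollary}
If either conjecture holds, then neither $\ell$ nor $\nu$ is accessible.
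\end{corollary}

Both reductions store the desired answers in the lengths of runs of $\zero$s. Each such run is followed by a run of $\one$s of complementary length. The position of each pair of runs is then known in advance, and a binary search reveals where the $\zero$s end.

\subsection{Intersecting Sets}

The first reduction counts paths in an acyclic graph. Path counting was used by Belazzougui et al.~\cite{BCPT15} to argue that rank queries on grammars are hard. Here the number of iterations selects the endpoint of the paths.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $A_1,\dots,A_u$ be nonempty sets of total size $N$. We create a variable for each set and for each element $x$, and variables $e_1,\dots,e_u$. Each of these has a barred copy. There is one more variable, $y$. The rules are
\[
\begin{array}{lll}
A_a\to\prod_{x\in A_a}x, & x\to\prod_{t:\,x\in A_t}e_t, & e_1\to\zero\zero,\quad e_t\to e_{t-1}\ \ (t>1),\\[4pt]
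\bar A_a\to\prod_{x\in A_a}\bar x, & \bar x\to\prod_{t:\,x\in A_t}\bar e_t, & \bar e_1\to y,\quad \bar e_t\to\bar e_{t-1}\one\ \ (t>1),
\end{array}
\]
together with $y\to y\one$ and $S\to S\,A_1\bar A_1\cdots A_u\bar A_u$. The coding maps $S$, $y$ and the barred variables to $\one$, and the other new variables to $\zero$. We take $d=u+3$ and $T=\tau(\varphi^d(S))$. The size is $\Theta(N)$, and the only simple cycles are loops.

Writing $[\cdot]$ for the truth value of a condition, we have
\[
|\varphi^k(e_t)|=1+[k\ge t],\qquad |\varphi^k(\bar e_t)|=1+k-[k\ge t].
\]
The string $\varphi^2(A_a)$ contains $e_t$ exactly $|A_a\cap A_t|$ times. Let $w_a=\sum_t|A_a\cap A_t|$ and $I(a,k)=\sum_{t\le k}|A_a\cap A_t|$. For $0\le k\le u$ we get
\[
\tau(\varphi^{k+2}(A_a\bar A_a))=\zero^{\,w_a+I(a,k)}\;\one^{\,(k+1)w_a-I(a,k)},
\]
a string of length $(k+2)w_a$. Let $W_a=w_1+\cdots+w_a$, with $W_0=0$. By Eq.~\eqref{eq:prolong}, this string is preceded in $T$ by exactly
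\[
1+2u+2N+W_u\,k(k+3)/2+(k+2)W_{a-1}
\]
symbols. In particular $N\le n=\bo(N^4)$.

Store the numbers $W_a$ and a representation of $T$. A binary search finds any $I(a,k)$ with $\bo(\log N)$ accesses, and $|A_a\cap A_t|=I(a,t)-I(a,t-1)$. A representation of size $\tbo(\ell^{2-\epsilon})$ would thus contradict Conjecture~\ref{con:sd}.
\end{proof}

The proof shows more generally that near-linear space for L-systems gives near-linear space for set disjointness. Inaccessibility therefore needs only a small part of Conjecture~\ref{con:sd}.

\subsection{Counting Divisors}

The second reduction goes through an intermediate problem, which we reuse in Section~\ref{sec:kr}.

\begin{definition}
An instance of \emph{divisor counting} is an integer $s\ge2$ and a nonempty set $\PP$ of divisors of $Q_s$. Its \emph{weight} is $\|\PP\|=\sum_{p\in\PP}p$. A query is a divisor $k$ of $Q_s$, and its answer is the number of $p\in\PP$ that divide $k$.
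\end{definition}

The next proof uses Razborov's probabilistic polynomials \cite{Raz87}, which were applied to orthogonality in \cite{AWY15}.

\begin{lemma}\label{lem:div}
Under Conjecture~\ref{con:cod}, no structure for divisor counting has size $2^{(\log(s\|\PP\|))^{\bo(1)}}$ and query time $s^{\bo(1)}$.
\end{lemma}
\begin{proof}
Consider a nonzero multilinear polynomial over $\mathbb F_2$ in $s$ variables, of degree at most $D$. Encode each of its monomials $\prod_{i\in I}x_i$ as the number $p=\prod_{i\in I}q_i$. Encode a point $x$ as $k=\prod_{i:x_i=1}q_i$. The monomial equals 1 at $x$ exactly when $p$ divides $k$. So the value of the polynomial is the parity of the answer to one query, on an instance of weight at most $(s+1)^Dq_s^D$.

Now let $Y$ be a set of $N\ge2$ vectors, and let $D=\lceil\log N\rceil+3$. Choose independent uniform bits $\rho_y$ and $r_{t,i}$, and define over $\mathbb F_2$
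\[
F(x)=\sum_{y\in Y}\rho_y\prod_{t=1}^{D}\Bigl(1+\sum_{i=1}^s r_{t,i}\,y_i\,x_i\Bigr).
\]
Fix $x$. The product for $y$ is always 1 if $y$ is orthogonal to $x$. Otherwise it is 1 with probability $2^{-D}$. Hence $F(x)=1$ with probability $1/2$ if some $y$ is orthogonal to $x$, and with probability at most $1/8$ if none is.

Take $\bo(s)$ independent copies of $F$, and answer positively when more than a quarter of them evaluate to 1. By a Chernoff bound and a union bound, some choice of the copies is correct on all $2^s$ queries. Make each copy multilinear using $x_i^2=x_i$, and store it as above; zero polynomials need no structure. Each instance has weight $2^{\bo(\log N\log s)}$. A structure as in the statement would contradict Conjecture~\ref{con:cod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $(s,\PP)$ be an instance of divisor counting, and let $J=|\PP|\le2^s$. For each $p\in\PP$ create two cycles:
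\[
\begin{array}{lll}
c_{p,r}\to c_{p,r+1}, & \bar c_{p,r}\to\bar c_{p,r+1}\one & (0\le r<p-1),\\[2pt]
c_{p,p-1}\to c_{p,0}\zero, & \bar c_{p,p-1}\to\bar c_{p,0}. &
\end{array}
\]
Then $|\varphi^k(c_{p,0})|=1+\lfloor k/p\rfloor$ and $|\varphi^k(\bar c_{p,0})|=1+k-\lfloor k/p\rfloor$. Add the rule $S\to S\prod_pc_{p,0}\prod_p\bar c_{p,0}$. The coding maps $S$ and the barred variables to $\one$, and each $c_{p,r}$ to $\zero$.

Let $d=Q_s+1$ and $E(k)=\sum_{p\in\PP}\lfloor k/p\rfloor$. By Eq.~\eqref{eq:prolong} the system generates
\[
T=\one\prod_{k=0}^{Q_s}\zero^{\,J+E(k)}\;\one^{\,J+Jk-E(k)}.
\]
Its size is $\bo(\|\PP\|)$, and $\log n=\Theta(s\log s)$. The $k$-th factor has length $J(k+2)$ and is preceded by $1+Jk(k+3)/2$ symbols. So $\bo(\log n)$ accesses determine $E(k)$. The answer to query $k$ is $E(k)-E(k-1)$.

The time $\log^{\bo(1)}n$ and the word size are both $s^{\bo(1)}$. The claim follows from Lemma~\ref{lem:div}.
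\end{proof}

\begin{example}
For $\PP=\{2,3\}$, the factors with $k=5$ and $k=6$ are $\zero^5\one^9$ and $\zero^7\one^9$. The run of $\zero$s grows by 2 because both elements of $\PP$ divide 6.
\end{example}

\section{Accessing L-systems}

The first lower bound exploits the quadratic number of pairs formed by a variable and a level. The second exploits many different cycle lengths. We now show that these are the only two obstacles to fast access.

\begin{theorem}\label{thm:access}
Let $T[1\dd n]$ be generated by an L-system of size $\ell$, whose graph has simple cycles of $\pi$ distinct lengths. In deterministic time $(\ell\log n)^{\bo(1)}$ we can build a structure of size $\tbo(\ell^2)$ that returns any $T[i]$ in time $\tbo(\min(\pi,\sqrt\ell))$.
\end{theorem}

Together with Theorem~\ref{thm:lower}(i), this determines the space needed when there are few cycle lengths.

\begin{corollary}
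L-systems with $\pi=\tbo(1)$ can be accessed in time $\tbo(1)$ within $\tbo(\ell^2)$ space. Under Conjecture~\ref{con:sd}, the exponent 2 is optimal even for $\pi=1$.
\end{corollary}

Throughout this section, $v=|V|\le\ell$.

\subsection{Removing Fast Growth}

We first move all fast growth into an ordinary SLP. What remains has a heavy-path decomposition, in the spirit of \cite{BLRSRW15}, that is valid at all levels simultaneously. The distinction between polynomial and exponential growth used here is classical \cite{RS80}.

\begin{lemma}\label{lem:normal}
In polynomial time we can compute an integer $d'\le d$, a morphism $\psi$, and a morphism $X$ from variables to nonempty strings, as follows. Each $\psi(a)$ is a nonempty prefix of $\varphi(a)$. In the graph of $\psi$, one edge out of each vertex is marked \emph{heavy} and the others are \emph{light}. Moreover:
\begin{enumerate}
\item[(a)] Every walk in the graph of $\psi$ has at most $\eta=1+\lfloor\log n\rfloor$ light edges.
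\item[(b)] The strings $X(a)$ have length $n^{\bo(1)}$, and their concatenation is given by an SLP of size $\bo(\ell^2\log n)$.
\item[(c)] $T$ is a prefix of $X(\psi^{d'}(S))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the strongly connected components of the graph of $\varphi$. A component is \emph{trivial} if it is one vertex without a loop. It is a \emph{cycle} if each of its vertices has exactly one outgoing edge inside it. Otherwise it is \emph{branching}.

We define a weight $\omega$, constant on each component, in reverse topological order. Let $\Omega_C$ be the sum of $\omega(b)$ over the edges $a\to b$ that leave component $C$. The weight of $C$ is $\Omega_C$ if it is trivial, $1+2\Omega_C$ if it is a cycle, and $\infty$ if it is branching. Weights are at least 1 and never increase along an edge. Call $a$ \emph{slow} if $\omega(a)\le n$, and \emph{fast} otherwise. Slow variables produce only slow variables.

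\emph{Fast variables become long.} Let $K_0=v(\lceil\log n\rceil+2)$. We claim that $|\varphi^{K_0}(a)|>n$ for every fast $a$.

If $\omega(a)=\infty$, then $a$ reaches in fewer than $v$ steps a vertex with two outgoing edges inside its component. Each of the two edges begins a closed walk of length at most $v$. Choosing between these walks $\lceil\log n\rceil+1$ times gives more than $n$ walks from $a$, none a prefix of another. All of them extend to length $K_0$.

For finite $\omega(a)$ we prove that $|\varphi^k(a)|\ge\omega(a)$ whenever $k\ge2\rho(a)$, where $\rho(a)\le v$ counts the vertices reachable from $a$, including $a$. We use induction over the components. For a trivial component, apply the hypothesis to each child. For a cycle of length $p$, one walk stays on the cycle. Each leaving edge, with head $b$, can be taken at two different times among the first $2p$ steps. After either, at least $2\rho(a)-2p\ge2\rho(b)$ steps remain. This gives at least $1+2\Omega_C$ walks, and the claim follows.

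\emph{The morphism $\psi$.} For slow $a$, let $\psi(a)=\varphi(a)$. If $a$ is on a cycle, its heavy edge is the cycle edge. Otherwise its heavy edge leads to a child of maximum weight. In both cases a light edge at least halves the weight.

For fast $a$, let $\psi(a)$ be the prefix of $\varphi(a)$ that ends at its first fast variable, or all of $\varphi(a)$ if there is none. Its last edge is heavy. Its light edges then lead to slow variables. A walk thus takes at most one light edge out of a fast variable, and at most $\log n$ out of slow ones. This proves (a).

\emph{The morphism $X$.} Let $K=\min(d,K_0)$ and $d'=d-K$. Put $X_0(a)=\tau(a)$. If $\varphi(a)=b_1\cdots b_t$, put
\[
X_k(a)=X_{k-1}(b_1)\cdots X_{k-1}(b_r),
\]
where $r$ is the first index with $|X_{k-1}(b_r)|\ge n$, or $r=t$ if there is none. By induction, $X_k(a)$ is a prefix of $\tau(\varphi^k(a))$ that is either the whole string or of length at least $n$. Also $|X_k(a)|\le1+k\ell n$. Let $X=X_K$. These equations form a grammar of size $\bo(\ell(K+1))$, which proves (b).

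\emph{Correctness.} By induction on $j$, the string $\psi^j(S)$ is a prefix of $\varphi^j(S)$ in which only the last variable can be fast. Let $z=\psi^{d'}(S)$. We show that $|\varphi^K(z)|\ge n$.

This is clear if $z=\varphi^{d'}(S)$. Otherwise $K=K_0$, and there is a last $j\le d'$ with $\psi^j(S)\ne\varphi(\psi^{j-1}(S))$. That step truncated a rule, so $\psi^j(S)$ ends in a fast variable. Hence $\varphi^K(z)=\varphi^{K+d'-j}(\psi^j(S))$ is longer than $n$.

So $T$ is a prefix of $\tau(\varphi^K(z))$. Replacing each $\tau(\varphi^K(a))$ by $X(a)$ only shortens factors that keep at least $n$ symbols. It does not alter the first $n$ symbols, which proves (c).
\end{proof}

\subsection{Data Structures}

Let $e(a)$ be the head of the heavy edge of $a$, and write $a_j=e^j(a)$. Let $\Pi$ be the set of lengths of the cycles of the function $e$. These are disjoint simple cycles of the original graph, so $\sum_{p\in\Pi}p\le v$. Therefore $|\Pi|\le\min(\pi,\sqrt{2v})$.

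We view $X(\psi^k(a))$ as a derivation tree of depth $k$, in which a leaf $b$ spells $X(b)$. Let $\len_k(a)$ be the length of this string. Let $\lft_k(a)$ be the number of its symbols that precede the leaf reached by following heavy edges from the root.

\begin{lemma}\label{lem:eval}
In polynomial time we can build a structure of size $\tbo(\ell^2)$ that, for any $a\in V$ and $k\le d$, computes the following in time $\tbo(|\Pi|)$: the values $\len_k(a)$ and $\lft_k(a)$, and the sum of $\len_k(b)$ over any prefix of $\psi(a)$.
\end{lemma}
\begin{proof}
A walk of length $k$ from $a$ is determined by its light edges and the times at which it takes them. There are thus at most $(k\ell+1)^\eta$ such walks, and all the requested values have $\bo(\log^2n)$ bits. By Chinese remaindering, it suffices to compute them modulo each of the first $\bo(\log^2n)$ primes. Fix one such prime $q$ and work over $\mathbb F_q$.

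Let $F_a=\sum_k\len_k(a)x^k$ and $G_a=\sum_k\lft_k(a)x^k$. Then
\[
F_a=\Bigl(|X(a)|+x\sum_{\text{light }a\to b}F_b\Bigr)+xF_{e(a)},\qquad
G_a=\Bigl(x\sum_{\substack{a\to b\text{ left of}\\ \text{the heavy edge}}}F_b\Bigr)+xG_{e(a)}.
\]
Both equations have the form $Y_a=H_a+xY_{e(a)}$, where $H_a$ involves only light children. The sequence $a_0,a_1,\dots$ enters a cycle of some length $p\in\Pi$ after $t$ steps, with $t+p\le v$. Hence
\begin{equation}\label{eq:unroll}
Y_a=\sum_{j<t}x^jH_{a_j}+\frac1{1-x^p}\sum_{t\le j<t+p}x^jH_{a_j}.
\end{equation}

Let $R$ be the least common multiple of the polynomials $1-x^p$, $p\in\Pi$. Its degree is at most $v$. Say that a series $Y$ has \emph{order} $r$ if $R^rY$ is a polynomial of degree at most $2rv$. Order $r$ implies order $r+1$.

We claim that if every walk from $a$ has at most $r$ light edges, then $F_a$ and $G_a$ have order $r+1$. By induction on $r$, the series $F_b$ has order $r$ for every light child $b$ of any $a_j$; for $r=0$ there are no such children. Thus $R^rH_{a_j}$ is a polynomial of degree at most $2rv+1$. By Eq.~\eqref{eq:unroll}, $R^{r+1}Y_a$ is a polynomial of degree at most $v+(v-1)+2rv+1=2(r+1)v$, as claimed.

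So all the $\bo(\ell)$ series we need, including the sums over prefixes of rules, have order $h=\eta+1$. For each such $Y$, the polynomial $R^hY$ can be computed from the first $2hv+1$ terms of $Y$.

The polynomials $R^h/(1-x^p)^h$, for $p\in\Pi$, have greatest common divisor 1. B\'ezout's identity gives polynomials $U_p$ with $R^{-h}=\sum_pU_p/(1-x^p)^h$. Multiplying by $R^hY$ and dividing with remainder, we obtain
\[
Y=N_0+\sum_{p\in\Pi}\frac{N_p}{(1-x^p)^h},\qquad \deg N_p<hp.
\]
Here $N_0$ is the polynomial part of $Y$, so $\deg N_0\le2hv$. We store these polynomials, which have $\bo(hv)$ coefficients in total. Over all series and primes this takes $\tbo(\ell v)$ words.

Write $N_p[i]$ for the coefficient of $x^i$ in $N_p$. If $k=up+r$ with $0\le r<p$, then the coefficient of $x^k$ in $N_p/(1-x^p)^h$ is
\[
\sum_{j=0}^{\min(u,h-1)}N_p[r+jp]\binom{u-j+h-1}{h-1}.
\]
The binomial coefficients have $\bo(\log^2n)$ bits and are computed over the integers. Each $p\in\Pi$ therefore costs time $\tbo(1)$.
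\end{proof}

We also store $e^{2^i}(a)$ for all $a$ and $i\le\log d$, which gives any $a_j$ with $j\le d$ in time $\tbo(1)$. Finally, we store the SLP of Lemma~\ref{lem:normal}(b) with its access structure, and the starting position of each $X(a)$ in it.

\subsection{Direct Access}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
We show how to find the $i$-th symbol of $X(\psi^k(a))$. The initial call has $a=S$ and $k=d'$.

For $0\le j\le k$, the node at depth $j$ on the heavy path has label $a_j$. It covers the positions
\[
[\,o_j+1\dd o_j+\len_{k-j}(a_j)\,],\qquad o_j=\lft_k(a)-\lft_{k-j}(a_j).
\]
These intervals are nested. A binary search finds the largest $j$ whose interval contains $i$. If $j=k$, we return $X(a_k)[i-o_k]$ using the SLP. Otherwise $i$ falls in a light child of that node. We find the child by a binary search over the prefixes of $\psi(a_j)$, and continue there with the corresponding offset.

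By Lemma~\ref{lem:normal}(a) we continue at most $\eta$ times. The query makes $\bo(\log^2n)$ calls to Lemma~\ref{lem:eval}, so it takes time $\tbo(|\Pi|)$.
\end{proof}

\section{Revisiting ISLPs}

ISLPs cannot print tables like those of Lemma~\ref{lem:table}, because they have few short substrings. We turn this limitation into an index.

\begin{theorem}\label{thm:index}
Let $T[1\dd n]$ be generated by an ISLP of size $g$, of any degree. There is a representation of $T$ in $\bo(g)$ words that supports access in time $\tbo(1)$ and lists the $\occ$ occurrences of any pattern $P[1\dd m]$ in time $\tbo((1+\occ)\,m^{10})$.
\end{theorem}

\begin{corollary}
The measure $g_{it}$ is searchable.
\end{corollary}

We apply Lemma~\ref{lem:nou} first, and let $g$ denote the resulting size. We discard unreachable variables, and store for each remaining variable the position of one of its occurrences in $T$. We can then extract substrings of any $\gexp(A)$.

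\subsection{Classes of Primary Windows}

We follow the usual division into primary and secondary occurrences \cite{KU96,CEKNP21}. Fix $m\ge2$. A window of length $m$ in $\gexp(A)$ is \emph{primary} if it is not contained in a single child of $A$ in the derivation tree. Every window of $T$ is primary for exactly one node of the tree, namely the lowest node that covers it.

\begin{lemma}\label{lem:classes}
The primary windows of length $m$ can be partitioned into classes, some possibly empty, named by the integers in $[0\dd D)$ with $D=\bo(gm^2)$. All the windows in a class spell the same string. Given a name, we can test whether its class is empty, and list its members, in time $\tbo(1)$ per member. In particular, $T_m=\bo(gm^2)$.
\end{lemma}
\begin{proof}
Consider a rule as in Eq.~\eqref{eq:islp}, and a primary window that starts in the run $(i,j)$.

Suppose first that the window stays inside this run. Let $o\in[1\dd m-1]$ be its number of symbols in the first copy of $B_j$ that it touches, so $o\le|\gexp(B_j)|$. The pair $(j,o)$ determines its content, and we make this pair its class. The window touches $r=1+\lceil(m-o)/|\gexp(B_j)|\rceil$ copies. The members of the class are given by an iteration $i$ with $i^{c_j}\ge r$ and a first copy in $[1\dd i^{c_j}-r+1]$. The valid iterations form an interval, which we find by binary search.

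Suppose now that the window leaves the run after $o\in[1\dd m-1]$ symbols. Call iteration $i$ \emph{special} if $i<2m$ or $|k_2-i|<m$. There are at most $3m$ special iterations. For each of them, $(j,o,i)$ is a class with at most one member.

The other iterations form an interval, and we put their windows in a single class $(j,o,*)$. To justify this, note that such an iteration $i$ is followed by at least $m$ more. The window can reach only iterations $i'$ with $|i'-i|<m$, and these satisfy $i'>m$. In them, every run of a variable $B$ with a nonzero exponent $c$ consists of more than $m$ copies of $\gexp(B)$.

It follows that the window exists exactly when $c_j\ge1$ or $o\le|\gexp(B_j)|$, and that its first $o$ symbols do not depend on $i$. The rest of the window reads runs with exponent $c=0$, which do not depend on $i$. If it meets a run with $c\ge1$, it ends inside that run, and reads a prefix of it that does not depend on $i$ either. So $(j,o,*)$ is either empty or has one member per non-special iteration, all with the same content.

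There are at most $(m-1)(3m+2)$ classes for each variable on a right-hand side. A name encodes the position of that variable in the grammar, the value $o$, and one of the $3m+2$ alternatives. Lemma~\ref{lem:nou} gives the offsets of the members in $\gexp(A)$.
\end{proof}

\subsection{Searching by Function Inversion}

We cannot afford a dictionary of the classes. However, we can compute the content of a class from its name, and searching amounts to inverting this function.

Fiat and Naor \cite{FN99} proved the following. For every $f:[0\dd D)\to[0\dd D)$ and $\rho\ge1$, there is a structure of size $(D/\rho)\log^{\bo(1)}D$ that finds a preimage of any value in the image of $f$, using $\rho^3\log^{\bo(1)}D$ time and evaluations of $f$. This tool was applied to uncompressed string search in \cite{CK19}. The next lemma is a known extension \cite{ACDI24}; we include the reduction because our $\rho$ is not a fixed power of $D$.

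\begin{lemma}\label{lem:invert}
There is a constant $c_0$ with the following property. Let $\rho^3<D\le n^{\bo(1)}$, and let $f$ map $[0\dd D)$ to integers of $\bo(\log n)$ bits. Then a structure of $\bo((D/\rho)\log^{c_0}n)$ words lists the $k$ preimages of any value, using $\tbo((1+k)\rho^3)$ time and evaluations of $f$.
\end{lemma}
\begin{proof}
For $0\le\lambda\le\lceil\log D\rceil$, define the key $K_\lambda(x)=(f(x),\lfloor x/2^\lambda\rfloor)$. A pairwise independent hash function $h$ into $[0\dd2D)$ separates a given key in the image of $K_\lambda$ from all the others with probability at least $1/2$. We can thus fix $\bo(\log n)$ such functions so that every key is separated by one of them.

Build the structure of Fiat and Naor for each map $x\mapsto h(K_\lambda(x\bmod D))$ on $[0\dd2D)$. To test whether a key is in the image of $K_\lambda$, invert each of its hash values and check the results. To list the preimages of $y$, traverse the binary trie of $[0\dd D)$, using these tests to enter only the nodes that contain a preimage. This takes $\bo((1+k)\log D)$ tests.
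\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Fix a Karp-Rabin function $\kappa$ with values of $\bo(\log n)$ bits that separates all distinct substrings of $T$ of equal length. A random one does so with high probability \cite{KR87}.

For $m\ge2$, let $D_m=\bo(gm^2)$ be the number of class names. Let $f_m$ map each name to the fingerprint of the content of its class, or to a reserved value if the class is empty. We evaluate $f_m$ in time $\tbo(m)$ by extracting one member.

Let $\rho_m=\lceil m^3\log^{c_0+1}n\rceil$. If $\rho_m^3<D_m$, we store the structure of Lemma~\ref{lem:invert} for $f_m$, which takes $\bo(g/(m\log n))$ words. Otherwise we store nothing, and invert $f_m$ by trying all the $D_m\le\rho_m^3$ names. Only lengths $m=\bo(g^{1/7})$ have a structure, so a directory for them fits in $\bo(g)$ words. The total space is
\[
\bo\Bigl(g+\sum_{m\le n}\frac{g}{m\log n}\Bigr)=\bo(g).
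\]

Given $P$, we list the preimages of $\kappa(P)$ under $f_m$. By the choice of $\kappa$, all these classes spell the same string. We compare the first one with $P$ and stop if they differ, since $P$ then does not occur. Otherwise each listed class contributes at least one occurrence. The cost so far is $\tbo((1+\occ)\rho_m^3m)=\tbo((1+\occ)m^{10})$. For $m=1$ we instead look up $P$ in a sorted list of the terminal rules.

It remains to convert each occurrence found inside some $\gexp(B)$ into positions of $T$. For every variable $B$ we store the places $(A,j)$ where it appears on a right-hand side, in $\bo(g)$ words overall. For each such place, each iteration $i$, and each copy of $B$ in the run $(i,j)$, we compute the offset of the occurrence in $\gexp(A)$ and recurse on $A$. At the initial variable we report the offset.

Every variable is reachable and the height is $\bo(\log n)$, so this takes time $\tbo(1)$ per reported position. Each occurrence is reported once, from the lowest node that covers it.
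\end{proof}

\subsection{Karp-Rabin Fingerprints}\label{sec:kr}

For a prime $\mu$ and a base $\beta$, the fingerprint of a string $Z$ is $\kappa(Z)=\sum_kZ[k]\,\beta^{k-1}\bmod\mu$. On a run-length SLP, the fingerprint of any substring under any given $\kappa$ can be computed in logarithmic time and linear space \cite{CEKNP21,NOU24}. We show that this fails for ISLPs.

\begin{theorem}\label{thm:kr}
Under Conjecture~\ref{con:cod}, there is no structure that, for every ISLP of size $g$ and degree 1 and every given $\kappa$ with $\mu\le n$, has size $2^{(\log(g\log n))^{\bo(1)}}$ and computes fingerprints of substrings in time $\tbo(1)$.
\end{theorem}
\begin{proof}
Take an instance $(s,\PP)$ of divisor counting, and let $Q=Q_s$. By Linnik's theorem \cite{Lin44} there is a prime $\mu\equiv1\pmod Q$ with $\mu=Q^{\bo(1)}$. Let $\beta$ have order $Q$ modulo $\mu$. For $p\in\PP$, the element $\beta^{Q/p}$ has order $p$. Hence in $\mathbb F_\mu$ we have
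\[
[\,p\text{ divides }i\,]=\frac1p\sum_{a=1}^{p}\beta^{a(Q/p)i}.
\]
Summing over $\PP$, the answer to query $i$ is congruent to $\sum_{r=1}^tw_r\beta^{\alpha_ri}$. Here $t\le\|\PP\|$ and $1\le\alpha_1<\cdots<\alpha_t\le Q$, and we choose the integers $w_r$ in $[\mu\dd2\mu)$. The answer is at most $2^s<\mu$, so its residue determines it.

Let $\alpha_0=0$. With $\bo(t)$ rules of constant size and degree 0, define variables with $\gexp(Z_r)=\zero^{\alpha_r-\alpha_{r-1}}$ and $\gexp(W_r)=(\one\zero^{Q-1})^{w_r}$. The initial rule is
\[
A\to\prod_{i=1}^{Q}Z_1^{\,i}\,W_1\,Z_2^{\,i}\,W_2\cdots Z_t^{\,i}\,W_t.
\]
This ISLP has degree 1 and size $\bo(\|\PP\|)$, and $\mu\le n=Q^{\bo(1)}$.

Each $\gexp(W_r)$ has length divisible by $Q$. So within iteration $i$, each of the $w_r$ ones of $W_r$ lies at an offset congruent to $\alpha_ri$ modulo $Q$. The fingerprint of iteration $i$ is therefore $\sum_rw_r\beta^{\alpha_ri}\bmod\mu$. Iteration $i$ has length $\alpha_ti+Q\sum_rw_r$, so its endpoints are given by a closed formula.

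One fingerprint thus answers one query. Since $\log n=\Theta(s\log s)$, the claim follows from Lemma~\ref{lem:div}.
\end{proof}

\section{Conclusions}

L-systems and ISLPs were both known to improve on $\delta$ by a factor of $\sqrt n$, but they differ sharply. L-systems can be exponentially smaller than both $\delta$ and $g_{it}$. The cycles of different lengths that make this possible also prevent efficient search, unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. Under Conjecture~\ref{con:cod} they prevent polylogarithmic access too. With few cycle lengths, access is possible in $\tbo(\ell^2)$ space, and Conjecture~\ref{con:sd} implies that this is essentially necessary. ISLPs, on the other hand, support both access and search within their own size.

Several questions remain. We do not know whether the access time $\tbo(\sqrt\ell)$ is optimal for polynomial space. The exponent of $m$ in our index is far from practical, and it is open whether $\bo(g_{it})$ space allows search time nearly linear in $m+\occ$. Finally, Theorem~\ref{thm:kr} uses a specially chosen modulus. It does not exclude other fingerprints, so the complexity of substring equality and longest common prefix queries on ISLPs is still open.

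\end{document}
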